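\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\DeclareMathOperator{\nfrk}{nfrk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}
\newcommand{\sq}[1]{\langle#1\rangle}

\title[Disjoint Non-Free Subgroups: A Short Proof]
{A Short Proof of the Blass--Shelah Theorem on Disjoint Non-Free
Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blass and Shelah proved that a torsion-free abelian group of
uncountable non-free rank $\lambda$ has $\lambda$ pairwise disjoint,
non-free subgroups.  We derive this from one elementary lemma about
pure free subgroups, and the subgroups we find generate their direct
sum.  The proof assumes neither Solovay's splitting theorem nor the
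singular compactness theorem.
\end{abstract}

\maketitle

\section{Introduction}

Must a separable, torsion-free abelian group that is not free contain
two non-free subgroups meeting only in $0$?  This question goes back
to Blass and Irwin.  Blass and Shelah \cite{bs} answered it with a
much more general theorem, and our purpose is to give that theorem a
short proof.  We begin with the notions that appear in it.

\begin{conv}
``Group'' means torsion-free abelian group, and ``free'' means free
abelian.  Two subgroups are \emph{disjoint} if they meet only in $0$.
A family of subgroups is \emph{independent} if its sum is direct.
\end{conv}

\begin{df}
The \emph{non-free rank} $\nfrk(G)$ is the least rank of a subgroup
$K$ such that $G=K\oplus F$ for some free $F$.
\end{df}

\begin{thm}\label{main}
A group $G$ of uncountable non-free rank $\lambda$ has an independent
family of $\lambda$ non-free subgroups.  In particular, it has
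$\lambda$ pairwise disjoint, non-free subgroups.
\end{thm}

The second sentence is the theorem of \cite{bs}.  That paper also
shows that $\lambda$ cannot be replaced by a larger cardinal and that
the conclusion can fail when $\lambda=\aleph_0$.

The proof in \cite{bs} is divided according to the nature of
$\lambda$.  For regular $\lambda$, it computes the Gamma invariants of
certain subgroups with the help of Fodor's theorem and then quotes
Solovay's theorem \cite{solovay} on splitting stationary sets.  For
singular $\lambda$, it quotes a version of Shelah's singular
compactness theorem \cite{shelah} for non-free rank, applies the
regular case to a sequence of ever larger subgroups, and prunes the
resulting families until they are disjoint from each other.

We work instead with the following groups.

\begin{df}
A group is \emph{critical} if it is not free but all its subgroups of
smaller cardinality are free.
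\end{df}

A maximal independent family of critical subgroups of $G$ turns out to
have total cardinality at least $\lambda$, whether $\lambda$ is
regular or singular.  So it is enough to split each uncountable
critical group into as many non-free pieces as it has elements.  In a
critical group the small subgroups have bases, and these bases tell us
how to split it.  Every stage of the argument rests on
Lemma~\ref{closure}.  Beyond the elementary properties of free groups
and of closed unbounded sets, the only result that we quote is
Pontryagin's criterion.

Several ideas are borrowed.  Lemma~\ref{closure} isolates a closing-off
device familiar from proofs of Hill's freeness criterion
\cite{hill,md}.  The chain and the subgroups $L(T)$ of
Section~\ref{reg} come from \cite{bs}.  Our choice of the sets $T$ is
modeled on the textbook proof of Solovay's theorem
\cite[Theorem~8.10]{jech}, with bases in the role of cofinal
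sequences.  The two statements in Section~\ref{sing} are due to Hill
and to Shelah.  Enlarging a whole chain $\omega$ times, as we do there,
is a feature of the usual proof of singular compactness
\cite{hodges,eklof}; Hill's criterion lets us do without the game used
in that proof.

Section~\ref{prelim} fixes notation and proves the basic lemma.
Section~\ref{reg} splits critical groups of uncountable regular
cardinality.  Section~\ref{sing} shows that there are no other
uncountable critical groups; a reader who grants the classical
singular compactness theorem may skip it.  Section~\ref{general}
completes the proof of Theorem~\ref{main}.

\section{Preliminaries}\label{prelim}

A subgroup $K$ of $G$ is \emph{pure} if $nx\in K$, with $x\in G$ and
$n>0$, implies $x\in K$.  We write $\sq X$ for the subgroup generated
by $X$ and $\sq X_*$ for the least pure subgroup including $X$.  The
latter consists of the elements with a positive multiple in $\sq X$.
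A set is \emph{linearly independent modulo $K$} if no non-trivial
integer combination of its elements lies in $K$.  A \emph{chain} is an
increasing, well-ordered sequence of sets, and it is \emph{continuous}
if each limit term is the union of the earlier terms.  A \emph{club}
in an uncountable regular cardinal is a closed unbounded subset, and a
\emph{stationary} set is one that meets every club.

We use the following standard facts; see \cite{em}.
\begin{itemize}
\item Subgroups of free groups are free.  If $G/K$ is free, then
  $G\cong K\oplus G/K$.
\item The union of a continuous chain of groups $(K_\alpha)$ is free
  if $K_0$ and all the quotients $K_{\alpha+1}/K_\alpha$ are free.
\item (Pontryagin's criterion \cite[Theorem~IV.2.3]{em}.)  A countable
  group is free if all its subgroups of finite rank are free.
\end{itemize}

Let $c$ be a map from $G$ to the countable subsets of $G$.  A subgroup
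$K$ is \emph{closed under $c$} if $c(g)\subseteq K$ for all $g\in K$.
For a set $\mathcal C$ of such maps, let $\cl_{\mathcal C}(X)$ be the
least pure subgroup that includes $X$ and is closed under every member
of $\mathcal C$.  Then
\[
|\cl_{\mathcal C}(X)|\leq|X|+|\mathcal C|+\aleph_0.
\]
Purity and closure are preserved by unions of chains, so
$\cl_{\mathcal C}$ carries continuous chains to continuous chains.

\begin{la}\label{closure}
For every pure free subgroup $L$ of $G$ there is a map $c_L$ from $G$
to the countable subsets of $G$ with the following property.  If a
pure subgroup $K$ is closed under $c_L$, then $K+L$ is pure in $G$ and
$(K+L)/K$ is free.
\end{la}

\begin{proof}
Fix a basis $B$ of $L$.  If $g\in L$, put into $c_L(g)$ the elements of
$B$ that occur in the expansion of $g$.  In addition, for any $g\in G$
and each $n>0$, put into $c_L(g)$ one element $h\in G$ with
$nh\in g+L$, if there is one.

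Let $K$ be closed under $c_L$.  Then $K\cap L$ is generated by a subset
of $B$, so $(K+L)/K\cong L/(K\cap L)$ is free.  Suppose that
$nx\in g+L$ with $g\in K$ and $n>0$.  Then also $nh\in g+L$ for some
$h\in c_L(g)\subseteq K$.  Thus $n(x-h)\in L$, and purity of $L$ gives
$x\in h+L\subseteq K+L$.
\end{proof}

Whenever the ambient group has been specified, we regard one such map
$c_L$ as chosen for each of its pure free subgroups $L$.

\section{Critical Groups of Regular Cardinality}\label{reg}

This section is devoted to the following special case of the theorem.

\begin{prop}\label{split}
A critical group $H$ of uncountable regular cardinality $\kappa$ has an
independent family of $\kappa$ non-free subgroups.
\end{prop}

Enumerate $H$ as $\{h_\alpha:\alpha<\kappa\}$, and build a continuous
chain $(H_\alpha:\alpha<\kappa)$ starting with $H_0=\{0\}$.  For
$H_{\alpha+1}$ take a pure subgroup of cardinality $<\kappa$ including
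$H_\alpha\cup\{h_\alpha\}$, and choose it so that
$H_{\alpha+1}/H_\alpha$ is non-free if that is possible.  Put
\[
S=\{\alpha<\kappa:H_{\alpha+1}/H_\alpha\text{ is not free}\}.
\]
If $\alpha\notin S$, then $H_\beta/H_\alpha$ is free for all
$\beta>\alpha$, since $H_\beta$ was a candidate for $H_{\alpha+1}$.
Hence $S$ is stationary: a club disjoint from $S$ would index a
continuous chain with free first term, free successive quotients, and
union $H$.

Let $X_\alpha$ be a maximal subset of $H_{\alpha+1}$ that is linearly
independent modulo $H_\alpha$.  Thus
$H_{\alpha+1}=\sq{H_\alpha\cup X_\alpha}_*$.  For $T\subseteq\kappa$,
put
\[
L(T)=\Big\langle\bigcup_{\alpha\in T}X_\alpha\Big\rangle_*.
\]
The sets $X_\alpha$ are pairwise disjoint, and their union is linearly
independent, as one sees by looking at the largest $\alpha$ involved in
a relation.  So pairwise disjoint sets $T$ give an independent family
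of groups $L(T)$.

\begin{la}\label{witness}
If $\alpha\in S\cap T$ and $L(T)$ is free, then $H_\alpha$ is not
closed under $c_{L(T)}$.
\end{la}

\begin{proof}
Otherwise $H_\alpha+L(T)$ is pure by Lemma~\ref{closure}.  It includes
$H_\alpha\cup X_\alpha$ and hence $H_{\alpha+1}$.  So
$H_{\alpha+1}/H_\alpha$ is a subgroup of $(H_\alpha+L(T))/H_\alpha$,
which is free by the same lemma.  This contradicts $\alpha\in S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{split}]
Since $H$ is critical, each $H_\alpha$ has a basis $B_\alpha$.  For
$g\in H_\alpha$, let $\supp_\alpha(g)$ be the finite set of elements of
$B_\alpha$ that occur in the expansion of $g$.  For $g\in H$ and finite
$F\subseteq H$, put
\[
L_{g,F}=L\big(\{\alpha<\kappa:g\in H_\alpha\text{ and }
\supp_\alpha(g)=F\}\big).
\]
When $g$ is fixed and $F$ varies, these groups form an independent
family.  It therefore suffices to find one $g$ for which $\kappa$ of
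them are non-free.

Suppose there is no such $g$.  Then there is a club $C$ of ordinals
$\alpha$ such that, for all $g\in H_\alpha$ and all finite
$F\subseteq H$,
\begin{enumerate}
\item[(a)] if $L_{g,F}$ is not free, then $F\subseteq H_\alpha$;
\item[(b)] if $L_{g,F}$ is free and $F\subseteq H_\alpha$, then
  $H_\alpha$ is closed under $c_{L_{g,F}}$.
\end{enumerate}
Indeed, for each $\gamma<\kappa$, requirements (a) and (b) applied to
elements of $H_\gamma$ call for fewer than $\kappa$ further elements.
By regularity these all lie in $H_{f(\gamma)}$ for some
$f(\gamma)<\kappa$.  Let $C$ consist of the limit ordinals closed
under~$f$.

Choose $\beta<\alpha$ in $S\cap C$.  Take any $g\in H_\beta$, and let
$F=\supp_\alpha(g)$.  Then $F\subseteq H_\alpha$, and $L_{g,F}=L(T)$
for a set $T$ containing $\alpha$.  By Lemma~\ref{witness} and (b) at
$\alpha$, the group $L_{g,F}$ is not free.  By (a) at $\beta$, it
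follows that $F\subseteq H_\beta$.  As $g$ was arbitrary, $H_\beta$ is
generated by a subset of $B_\alpha$.  So $H_\alpha/H_\beta$ is free,
and so is its subgroup $H_{\beta+1}/H_\beta$.  This contradicts
$\beta\in S$.
\end{proof}

\section{Critical Groups of Singular Cardinality}\label{sing}

There are no such groups.  This is Shelah's singular compactness
theorem for abelian groups \cite{shelah}.  We obtain it from two
applications of Lemma~\ref{closure}, the first of which gives Hill's
criterion \cite{hill}.

\begin{la}\label{hill}
If $G$ is the union of a chain $(L_n:n<\omega)$ of pure free subgroups,
then $G$ is free.
\end{la}

\begin{proof}
We use induction on $|G|$.  Note that the hypothesis passes to every
subgroup of $G$, by intersecting with the $L_n$.  By purity, each
subgroup of finite rank lies in some $L_n$, so Pontryagin's criterion
settles the countable case.

If $G$ is uncountable, enumerate it as $\{g_\alpha:\alpha<|G|\}$.  Let
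$\mathcal C=\{c_{L_n}:n<\omega\}$ and
$K_\alpha=\cl_{\mathcal C}(\{g_\beta:\beta<\alpha\})$.  These groups
form a continuous chain with union $G$, and each is smaller than $G$.
By Lemma~\ref{closure}, $G/K_\alpha$ is the union of the chain of pure
free subgroups $(K_\alpha+L_n)/K_\alpha$.  So the induction hypothesis
applies to its subgroup $K_{\alpha+1}/K_\alpha$, as well as to $K_0$.
All these groups are free, and hence so is $G$.
\end{proof}

\begin{prop}\label{compact}
No critical group has singular cardinality.
\end{prop}

\begin{proof}
Let $H$ have singular cardinality $\kappa$ of cofinality $\mu$, and
assume that all its smaller subgroups are free.  We show that $H$ is
free.

Write $H$ as the union of a continuous chain $(H^0_i:i<\mu)$ of pure
subgroups of cardinality $<\kappa$.  Define further such chains
recursively by
\[
H^{n+1}_i=\cl_{\mathcal C_n}(H^n_i),\qquad\text{where}\quad
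\mathcal C_n=\{c_{H^m_j}:m\leq n,\ j<\mu\}.
\]
At every stage $|H^n_i|\leq|H^0_i|+\mu<\kappa$.  So each $H^n_i$ is
free, and the recursion can continue.

The pure subgroups $K_i=\bigcup_{n<\omega}H^n_i$ again form a
continuous chain with union $H$, and $K_0$ is free because
$|K_0|\leq|H^0_0|+\mu<\kappa$.  Each $K_i$ is closed under all the maps
$c_{H^m_j}$, since $H^n_i$ is closed under $c_{H^m_j}$ whenever $n>m$.
By Lemma~\ref{closure},
\[
K_{i+1}/K_i=\bigcup_{n<\omega}(K_i+H^n_{i+1})/K_i
\]
is the union of a chain of pure free subgroups.  By Lemma~\ref{hill} it
is free.  Therefore $H$ is free.
\end{proof}

\section{Proof for Arbitrary Groups}\label{general}

We now prove Theorem~\ref{main}.  Let $\lambda=\nfrk(G)$ be
uncountable.  By Zorn's lemma, $G$ has a maximal independent family
$\mathcal H$ of critical subgroups.  Let $A$ be its sum.  Choose a
maximal subset $Y$ of $G$ that is linearly independent modulo $A$, and
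let $L=\sq Y_*$.  Then
\[
A\cap L=\{0\}\qquad\text{and}\qquad\sq{A\cup L}_*=G.
\]
The group $L$ is free.  Otherwise a non-free subgroup of $L$ of least
cardinality would be critical and could be added to $\mathcal H$.

Let $K=\cl_{\{c_L\}}(A)$.  By Lemma~\ref{closure}, $K+L$ is pure.  It
includes $A\cup L$, so it is all of $G$.  The same lemma now says that
$G/K$ is free.  Hence $K$ is a direct summand of $G$ with a free
complement, and
\[
\lambda\leq|K|\leq|A|+\aleph_0\leq\aleph_0+\sum_{H\in\mathcal H}|H|.
\]

Each $H\in\mathcal H$ has an independent family $\mathcal D_H$ of
non-free subgroups with $|H|\leq|\mathcal D_H|\cdot\aleph_0$.  For
countable $H$, take $\mathcal D_H=\{H\}$.  For uncountable $H$, the
cardinal $|H|$ is regular by Proposition~\ref{compact}, and
Proposition~\ref{split} supplies $\mathcal D_H$.  Since $\mathcal H$ is
independent, the families $\mathcal D_H$ have no members in common, and
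their union $\mathcal D$ is independent.  The last display gives
$\lambda\leq|\mathcal D|+\aleph_0$.  As $\lambda$ is uncountable,
$\mathcal D$ has at least $\lambda$ members, and Theorem~\ref{main}
follows.\qed

\begin{thebibliography}{99}

\bibitem{bs} A. Blass and S. Shelah, ``Disjoint non-free subgroups of
  abelian groups,'' arXiv:math/0509406 (2005).

\bibitem{eklof} P. C. Eklof, ``Shelah's singular compactness theorem,''
  \emph{Publ. Mat.} 52 (2008) 3--18.

\bibitem{em} P. C. Eklof and A. H. Mekler, \emph{Almost Free Modules:
  Set-theoretic Methods}, North-Holland Mathematical Library 46 (1990).

\bibitem{hill} P. Hill, ``On the freeness of abelian groups: a
  generalization of Pontryagin's theorem,'' \emph{Bull. Amer. Math.
  Soc.} 76 (1970) 1118--1120.

\bibitem{hodges} W. Hodges, ``In singular cardinality, locally free
  algebras are free,'' \emph{Algebra Universalis} 12 (1981) 205--220.

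\bibitem{jech} T. Jech, \emph{Set Theory}, third millennium edition,
  Springer-Verlag (2003).

\bibitem{md} J. E. Mac\'{\i}as-D\'{\i}az, ``An alternative proof of
  Hill's criterion of freeness for abelian groups,'' \emph{Rev.
  Colombiana Mat.} 44 (2010) 59--64.

\bibitem{shelah} S. Shelah, ``A compactness theorem for singular
  cardinals, free algebras, Whitehead problem and transversals,''
  \emph{Israel J. Math.} 21 (1975) 319--349.

\bibitem{solovay} R. M. Solovay, ``Real-valued measurable cardinals,''
  in \emph{Axiomatic Set Theory}, Proc. Sympos. Pure Math. 13, Part I,
  Amer. Math. Soc. (1971) 397--428.

\end{thebibliography}

\end{document}
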